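\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Jumping numbers on normal threefolds]{Jumping numbers of multiplier ideals on normal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
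\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We determine on which normal threefolds the jumping numbers of the multiplier ideals of de Fernex and Hacon are discrete.
The only obstruction is a class in the first cohomology of a finite graph.
We show that this class can be nonzero, and that the ideals then shrink at an exactly logarithmic rate near an accumulation point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{dFH}, de Fernex and Hacon defined the multiplier ideals $\cJ(\fa^{t})$ of a nonzero ideal sheaf $\fa$ on an arbitrary normal complex variety $X$.
A real number $\tau>0$ is a {\em jumping number} of $\fa$ if $\cJ(\fa^{\tau})\neq\cJ(\fa^{t})$ for all $t<\tau$.
When $K_{X}$ is $\Q$-Cartier, one log resolution computes all these ideals.
The jumping numbers are then rational and {\em discrete}, by which we mean that they have no accumulation point in $\mathbb{R}$.
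In general the definition involves infinitely many resolutions, and \cite[Remark 4.10]{dFH} asks whether the two properties survive.

Urbinati \cite{urbinati} found irrational jumping numbers, and he proved discreteness for projective varieties with isolated singularities.
Boucksom, de Fernex, Favre, and Urbinati \cite{BdFFU} treated numerically $\Q$-Gorenstein varieties, which include all normal surfaces.
Graf \cite[Theorems 1.4 and 1.5]{graf} proved discreteness when $K_{X}$ is $\Q$-Cartier outside a finite set, and he deduced it for threefolds having rational singularities outside a finite set.
On the other hand, the recent note \cite{accum} shows that jumping numbers can accumulate.

The purpose of this paper is to settle the discreteness problem in dimension three, the lowest dimension in which it arises.
To a Weil divisor $D$ on a normal threefold $X$ and a closed point $o\in X$, we attach a class
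$$\mu_{o}(D)\in H^{1}(\Delta,\Q).$$
Here $\Delta$ is a finite graph built from the dual graphs of the surface singularities transversal to the curves through $o$.
The class is computed by linear algebra on one resolution (Definition \ref{defn--class}), and whether it vanishes does not depend on the resolution.
The basic case is a curve of cusp singularities.
There $D$ determines a numerically trivial line bundle on a cycle of rational curves, and $\mu_{o}(D)$ measures the order of zero or pole at $o$ of its gluing parameter.

Our main results are the following.

\begin{thm}[= Theorem \ref{thm--criterion}, cf.~{\cite[Theorem 1.5]{graf}}]\label{thm--intro-criterion}
Let $X$ be a normal threefold.
Let $\fa_{0}$ be an ideal sheaf whose zero locus has dimension at most one and contains every point at which $K_{X}$ is not $\Q$-Cartier.
Then the following are equivalent.
\begin{enumerate}[(1)]
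\item The jumping numbers of every nonzero ideal sheaf on $X$ are discrete.
\item The jumping numbers of $\fa_{0}$ are discrete.
\item $\mu_{o}(K_{X})=0$ for every closed point $o\in X$.
\end{enumerate}
\end{thm}

In particular, discreteness holds whenever the dual graphs of the transversal singularities are trees, whatever the genera of the exceptional curves are (Corollary \ref{cor--tree}).

\begin{thm}[= Theorem \ref{thm--rate}]\label{thm--intro-rate}
Let $\fa$ be a nonzero ideal sheaf on a normal threefold $X$.
Then the accumulation points of the jumping numbers of $\fa$ form a discrete set of rational numbers.
For every $\tau>0$ there are $\tau_{0}<\tau$ and $C>0$ such that
$$\length\bigl(\cJ(\fa^{\tau_{0}})/\cJ(\fa^{t})\bigr)\leq C\log\frac{1}{\tau-t}\qquad(\tau_{0}\leq t<\tau).$$
If the conditions of Theorem \ref{thm--intro-criterion} fail and $\fa=\fa_{0}$, then for some $\tau$ this length is also bounded below by a positive multiple of $\log\frac{1}{\tau-t}$ as $t\to\tau$.
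\end{thm}

\begin{thm}[= Theorem \ref{thm--example}]\label{thm--intro-example}
Let $X\subset\mathbb{A}^{4}$ be the hypersurface
$$xyz=x^{4}+(y-wz)(y^{3}+z^{3}),$$
and let $X'$ be its normalization in the field obtained by adjoining a square root of $x^{2}-(y-wz)^{2}$.
Then the jumping numbers of $(x,y,z)\cO_{X'}$ on the normal threefold $X'$ are not discrete.
\end{thm}

Thus the finite sets in the two theorems of Graf cannot be replaced by curves.
We do not use the construction of \cite{accum}, and we claim no priority for the failure of discreteness itself.
Theorem \ref{thm--intro-example} shows that the obstruction in Theorem \ref{thm--intro-criterion} occurs and that Theorem \ref{thm--intro-rate} is sharp.

The proofs rest on an estimate for Weil divisors.
For a divisorial valuation $v$, we put
$$\bar{v}(D):=\lim_{m\to\infty}\frac{1}{m}v\bigl(\cO_{X}(-mD)\bigr)\qquad\text{and}\qquad\delta_{D}(v):=\bar{v}(D)+\bar{v}(-D)\geq0.$$
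The function $\delta_{D}$ measures the failure of linearity of the pullback of \cite{dFH}.

\begin{thm}[= Theorem \ref{thm--dichotomy}]\label{thm--intro-key}
Let $D$ be a Weil divisor on a normal threefold $X$, let $o\in X$ be a closed point, and let $\fs$ be the ideal of ${\rm Sing}\,X\cup\{o\}$.
Let $v$ run over the divisorial valuations with $v(\fm_{o})=1$.
\begin{enumerate}[(1)]
\item There is $C>0$ such that $\delta_{D}(v)\leq C\log(1+v(\fs))$ for all $v$.
\item If $\mu_{o}(D)=0$, then $\delta_{D}(v)$ is bounded.
\item If $\mu_{o}(D)\neq0$, then there are $\kappa>0$ and a sequence $v_{n}$ such that $v_{n}(\fs)\to\infty$ and $\delta_{D}(v_{n})\geq\kappa\log v_{n}(\fs)$.
\end{enumerate}
\end{thm}

We prove Theorem \ref{thm--intro-key} by studying the relative asymptotic vanishing orders of Nakayama \cite[III, \S4]{nakayama} on a resolution.
Lesieutre \cite{lesieutre} showed that such orders can be infinite for a fibration over a surface.
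In our birational situation they are finite, but they need not be Lipschitz functions of the valuation.
For the lower bound we combine the concavity of vanishing orders in monomial weights with intersection numbers, following the method of Boucksom, Favre, and Jonsson \cite{BFJ}.
For the upper bound we use an algebraic form of the gluing of plurisubharmonic functions by maxima \cite{richberg}.

The paper is organized as follows.
Section \ref{sec2} recalls valuations and multiplier ideals.
Section \ref{sec3} constructs the class $\mu_{o}(D)$.
Section \ref{sec4} estimates asymptotic vanishing orders and proves Theorem \ref{thm--intro-key}.
Section \ref{sec5} applies the estimates to jumping numbers.

\section{Preliminaries}\label{sec2}

We work over $\C$.
In this section, $X$ is a normal affine variety or the spectrum of the local ring of such a variety at a closed point.

A {\em model} is a normal scheme with a projective birational morphism to $X$.
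We identify an $\mathbb{R}$-Cartier divisor on a model with its pullbacks to higher models.
Unless stated otherwise, a {\em valuation} is a positive real multiple of $\ord_{P}$, where $P$ is a prime divisor on a model.
Thus $H\leq H'$ if and only if $v(H)\leq v(H')$ for all valuations $v$.
The words nef and ample always mean nef and ample over $X$.
If $X$ is local, both can be tested on the closed fiber.

\subsection{Divisors and valuations}

We record two elementary facts.

Let $F_{\alpha}$ be finitely many $\Q$-Cartier divisors on a model, and choose $r>0$ such that all $rF_{\alpha}$ are Cartier.
On a higher model $W$, the fractional ideal $\sum_{\alpha}\cO(-rF_{\alpha})$ becomes invertible, and we write it as $\cO_{W}(-rF)$.
Then $v(F)=\min_{\alpha}v(F_{\alpha})$ for all $v$.
We denote $F$ by $\min_{\alpha}F_{\alpha}$.

\begin{lem}\label{lem--min}
Let $\ell\subset W$ be a complete curve, and let $v$ be a valuation whose center on $W$ is $\ell$.
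If $v(F_{\alpha})=v(F)$, then $F\cdot\ell\leq F_{\alpha}\cdot\ell$.
\end{lem}

\begin{proof}
The divisor $F_{\alpha}-F$ is effective, and its support does not contain $\ell$.
\end{proof}

Let $D$ be a Weil divisor on $X$.
The sequence $v(\cO_{X}(-mD))$ is subadditive, so the limit $\bar{v}(D)$ exists and equals $\inf_{m}v(\cO_{X}(-mD))/m$.
Since $\cO_{X}(-mD)\cdot\cO_{X}(mD)\subset\cO_{X}$, this limit is finite and $\delta_{D}(v)\geq0$.
The function $\delta_{D}$ depends only on the linear equivalence class of $D$, and $\delta_{kD}=|k|\delta_{D}$ for $k\in\mathbb{Z}$.

\begin{lem}\label{lem--cover}
Let $\pi\colon X'\to X$ be a finite morphism of degree two between normal affine varieties.
Let $v'$ be a valuation on $X'$, and let $v$ be its restriction to $\C(X)$.
Then $\delta_{\pi^{*}D}(v')=\delta_{D}(v)$.
\end{lem}

\begin{proof}
The inclusion $\cO_{X}(-mD)\subset\cO_{X'}(-m\pi^{*}D)$ gives $\bar{v}'(\pi^{*}D)\leq\bar{v}(D)$.
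Conversely, take $0\neq u\in\cO_{X'}(-m\pi^{*}D)$.
Its trace lies in $\cO_{X}(-mD)$, and its norm lies in $\cO_{X}(-2mD)$.
The relation $u^{2}={\rm Tr}(u)u-{\rm N}(u)$ then gives $v'(u)\geq m\bar{v}(D)$.
Hence $\bar{v}'(\pi^{*}D)=\bar{v}(D)$, and the same holds for $-D$.
\end{proof}

\subsection{Multiplier ideals}

We recall the definition of \cite{dFH} in a valuative form.

Fix a nonzero rational differential form of top degree, and let $K_{X}$ and $K_{W}$ be its divisors on $X$ and on a model $W$.
For a prime divisor $P$ on $W$ and $r>0$, put $a(r\ord_{P}):=r(1+{\rm coeff}_{P}K_{W})$.
For an $\mathbb{R}$-Cartier divisor $H$ on a model, put
$$\cI(H):=\{u\in\C(X)\mid v(u)+a(v)>v(H)\text{ for all valuations }v\}.$$
If $g\colon W\to X$ is a regular model on which the fractional part of $H$ has simple normal crossing (snc, for short) support, then
\begin{equation}\label{eq--snc}
\cI(H)=g_{*}\cO_{W}(\lceil K_{W}-H\rceil).
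\end{equation}
The next properties follow from the definition and (\ref{eq--snc}).
\begin{itemize}
\item[(I1)] If $H\leq H'$, then $\cI(H')\subset\cI(H)$.
\item[(I2)] If $\mathfrak{b}$ is an ideal with $v(H')\leq v(\mathfrak{b})$ for all $v$, then $\mathfrak{b}\cdot\cI(H)\subset\cI(H+H')$.
\item[(I3)] If $H'\geq0$, then $\cI(H+\epsilon H')=\cI(H)$ for all sufficiently small $\epsilon>0$.
\end{itemize}

\begin{defn}[Multiplier ideal, {\cite[Section 4]{dFH}}]
Let $\fa$ be a nonzero ideal.
On a sufficiently high model $W$, write $\fa\cO_{W}=\cO_{W}(-A)$ and $\cO_{X}(-mK_{X})\cO_{W}=\cO_{W}(-D_{m})$.
For $t\geq0$, the {\em multiplier ideal} $\cJ(\fa^{t})$ is the largest of the ideals $\cI(\frac{1}{m}D_{m}+tA)$, where $m\geq1$.
\end{defn}

These ideals commute with localization, so they are defined on every normal variety.
They decrease with $t$, and they are right continuous in $t$ by (I3).
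Hence, if $\cJ(\fa^{t})\neq\cJ(\fa^{t'})$ with $t<t'$, then $(t,t']$ contains a jumping number.
The definition also gives
\begin{equation}\label{eq--necessary}
u\in\cJ(\fa^{t})\quad\Longrightarrow\quad v(u)+a(v)>\bar{v}(K_{X})+t\,v(\fa)\quad\text{for all }v.
\end{equation}

The following result reduces our problem to finitely many points.

\begin{thm}[{\cite[Corollary 1.8]{graf}}]\label{thm--generic}
Every normal variety has an open subset $U$, with complement of codimension at least three, such that the jumping numbers of $\fa|_{U}$ are discrete and rational for every nonzero ideal sheaf $\fa$.
\end{thm}

\section{The obstruction class}\label{sec3}

From now on until the end of Subsection \ref{subsec--aux}, $(R,\fm)$ is the local ring of a normal threefold at a closed point $o$, $X=\Spec R$, and $D$ is a Weil divisor on $X$.

\subsection{Adapted resolutions and their graphs}

We first fix the notation for resolutions.

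\begin{defn}[Adapted resolution]
A regular model $f\colon Y\to X$ is {\em adapted} if
\begin{itemize}
\item $\fm\cO_{Y}=\cO_{Y}(-M)$ for a divisor $M$,
\item the exceptional locus ${\rm Ex}(f)$ is an snc divisor, and
\item there is an effective exceptional divisor $Z$ such that $-Z$ is ample.
\end{itemize}
We put $\Sigma:=f({\rm Ex}(f))$, so that $\dim\Sigma\leq1$.
A divisor is {\em vertical} if it lies over $o$.
We denote by $\Gamma_{i}$ the exceptional prime divisors which are not vertical, and we put $\Gamma:=\sum_{i}\Gamma_{i}$.
\end{defn}

Adapted resolutions exist by Hironaka's theorem.
We may choose one with $\Sigma={\rm Sing}\,X\cup\{o\}$, or one which is a log resolution of a given ideal.
Note that $-M$ is globally generated, hence nef.

Let $\Gamma_{i}\to\Sigma_{i}$ be the Stein factorization of $\Gamma_{i}\to\Sigma$.
It is a fibration of a regular surface over a regular semilocal curve.
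A {\em fiber} of $\Gamma_{i}$ will mean a connected component $\Theta$ of $\Gamma_{i}\cap\Supp M$.
Each irreducible component $c$ of $\Theta$ lies on a unique vertical prime divisor $E_{c}$, and we put $b_{c}:={\rm coeff}_{E_{c}}M$.
The divisor $\sum_{c\subset\Theta}b_{c}c$ is a positive multiple of a scheme-theoretic fiber of $\Gamma_{i}\to\Sigma_{i}$.
By Zariski's lemma, it spans the kernel of the intersection form on the components of $\Theta$.

\begin{defn}[The graph $\Delta$]
The vertices of $\Delta=\Delta(Y)$ are the fibers of all $\Gamma_{i}$.
The edges are the points of $\Gamma_{i}\cap\Gamma_{j}\cap\Supp M$ with $i\neq j$.
By the snc condition, such a point $p$ lies on exactly three components of ${\rm Ex}(f)$.
Hence $p$ lies on exactly one fiber component $c\subset\Gamma_{i}$ and exactly one fiber component $c'\subset\Gamma_{j}$, and $E_{c}=E_{c'}$.
The edge $p$ joins the fibers containing $c$ and $c'$.
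We write $p\colon c\to c'$ for this edge with an orientation.
\end{defn}

For the generic point $\xi$ of a curve in $\Sigma$, let $\Delta_{\xi}$ be the dual graph of the geometric fiber of $f$ over $\xi$.

\begin{lem}\label{lem--graph}
Every connected component $\Delta'$ of $\Delta$ lies over a single point $\xi$ as above, and it contains a fiber of every $\Gamma_{i}$ over $\xi$.
If $\Delta_{\xi}$ is a tree, then $H^{1}(\Delta',\Q)=0$.
\end{lem}

\begin{proof}
By the snc condition, $\Gamma_{i}\cap\Gamma_{j}$ is a regular curve with no component in $\Supp M$.
So two divisors $\Gamma_{i}$ and $\Gamma_{j}$ that meet lie over the same $\xi$.
The divisors $\Gamma_{i}$ over $\xi$ map compatibly to the normalization of $\overline{\{\xi\}}$.
Let $q$ be a closed point of this normalization, and let $G_{q}$ be the absolute Galois group of the completion of the residue field of $\xi$ at $q$.

The points of $\Sigma_{i}$ over $q$ correspond to the $G_{q}$-orbits of geometric components of the generic fiber of $\Gamma_{i}$.
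The points of $\Gamma_{i}\cap\Gamma_{j}$ over $q$ correspond to the $G_{q}$-orbits of its geometric points over $\xi$.
No edge is reversed by $G_{q}$, because its ends belong to different divisors.
Hence the part of $\Delta$ over $q$ is $\Delta_{\xi}/G_{q}$.
This graph is connected by Zariski's connectedness theorem, and its first rational cohomology is $H^{1}(\Delta_{\xi},\Q)^{G_{q}}$.
\end{proof}

\subsection{Definition of the class}

We now pull $D$ back to an adapted resolution $Y$.

The local rings of $X$ at the points $\xi$ have dimension two.
By the negative definiteness of exceptional curves \cite{mumford}, we can choose a $\Q$-divisor $D_{Y}$ on $Y$ such that
\begin{itemize}
\item $f_{*}D_{Y}=D$,
\item $D_{Y}$ has degree zero on every curve contracted to a point $\xi\neq o$, and
\item ${\rm coeff}_{E}D_{Y}\leq\overline{\ord}_{E}(D)$ for every vertical prime divisor $E$.
\end{itemize}
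It is unique up to vertical divisors.
We put $L:=-D_{Y}$.
Then
\begin{equation}\label{eq--effective}
\tfrac{1}{m}\dv_{Y}(u)-D_{Y}\geq0\qquad\text{for all }0\neq u\in\cO_{X}(-mD).
\end{equation}
Along $\Gamma_{i}$ this is the negativity lemma over $\Spec R_{\xi}$, and along the other prime divisors it holds by construction.

Since $L$ has degree zero on the generic fiber of $\Gamma_{i}\to\Sigma_{i}$, Zariski's lemma gives rational numbers $\lambda_{c}$ such that the divisor
\begin{equation}\label{eq--lambda}
U_{i}:=\sum_{c\subset\Gamma_{i}}\lambda_{c}b_{c}c\quad\text{on }\Gamma_{i}\qquad\text{satisfies}\qquad U_{i}\cdot c=L\cdot c
\end{equation}
for every fiber component $c\subset\Gamma_{i}$.
The numbers $\lambda_{c}$ are unique up to adding one constant on each fiber.

\begin{defn}[Obstruction class]\label{defn--class}
For an oriented edge $p\colon c\to c'$, put $\mu(p):=\lambda_{c'}-\lambda_{c}$.
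We denote the class of this cochain by $\mu_{o}(D)\in H^{1}(\Delta,\Q)$.
\end{defn}

Another choice of the $\lambda_{c}$ changes $\mu$ by a coboundary.
If we add a vertical divisor to $D_{Y}$, then $\lambda_{c}$ changes by a number depending only on $E_{c}$, and $\mu$ is unchanged.
So $\mu_{o}(D)$ depends only on $Y$ and $D$.
We will see in Theorem \ref{thm--dichotomy} that its vanishing does not depend on $Y$.

\begin{lem}\label{lem--extension}
Let $T$ be one of the $\Gamma_{i}$.
If $\mu_{o}(D)=0$, we also allow $T=\Gamma$.
Then there exist an adapted resolution $Y'$ dominating $Y$, isomorphic to $Y$ over $X\setminus\{o\}$, and a vertical $\Q$-divisor $V$ on $Y'$ such that $(L-V)\cdot\ell=0$ for every curve $\ell$ over $o$ in the strict transform of $T$.
\end{lem}

\begin{proof}
If $T=\Gamma_{i}$, put $U:=U_{i}$.
If $T=\Gamma$ and $\mu_{o}(D)=0$, choose the $\lambda_{c}$ so that $\mu(p)=0$ for every edge $p\colon c\to c'$.
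Near $p$, the divisors $U_{i}$ and $U_{j}$ are then both restrictions of $\lambda_{c}b_{c}E_{c}$.
So the $U_{i}$ glue to a $\Q$-Cartier divisor $U$ on $T$.

Choose positive integers $k$ and $r$ such that $r(U+kM|_{T})$ is an effective Cartier divisor on $T$.
Let $\mathfrak{b}\subset\cO_{Y}$ be its ideal as a closed subscheme of $Y$.
By blowing up regular centers over $o$, we get an adapted resolution $Y'$ with $\mathfrak{b}\cO_{Y'}=\cO_{Y'}(-P)$.
Put $V:=\frac{1}{r}P-kM$.
For $\Gamma_{i}\subset T$, the restriction of $V$ to the strict transform of $\Gamma_{i}$ is the pullback of $U_{i}$.
The lemma follows from (\ref{eq--lambda}) and the projection formula.
\end{proof}

\section{Asymptotic vanishing orders of Weil divisors}\label{sec4}

We keep the notation of Section \ref{sec3}, and we put
$$\sigma(v):=\bar{v}(D)-v(D_{Y}).$$
It is nonnegative by (\ref{eq--effective}), and it is the asymptotic vanishing order of $L$ over $X$ along $v$ in the sense of \cite{nakayama}.
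The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Upper bounds}

We bound $\sigma$ by finding small divisors $F$ such that $L-F$ is nef.

\begin{lem}\label{lem--nef}
Let $F$ be a $\Q$-Cartier divisor on a model $W$ dominating $Y$.
Suppose that $F$ is supported over $\Sigma$ and that $L-F$ is nef.
Then $\sigma(v)\leq v(F)$ for all $v$.
If $D=K_{X}$ and $\fa\cO_{W}=\cO_{W}(-A)$, then $\cI(D_{Y}+F+tA)\subset\cJ(\fa^{t})$ for all $t\geq0$.
\end{lem}

\begin{proof}
Since $W$ is projective and birational over the affine scheme $X$, there is a Cartier divisor $H\geq0$ such that $-H$ is ample.
For rational $\epsilon>0$, the divisor $L-F-\epsilon H$ is ample, so $m(L-F-\epsilon H)$ is Cartier and globally generated for some $m>0$.
Its global sections lie in $\cO_{X}(-mD)$, because $F$ is exceptional and $H\geq0$.
Hence
$$\tfrac{1}{m}v\bigl(\cO_{X}(-mD)\bigr)\leq v(D_{Y}+F+\epsilon H)$$
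for all $v$.
Letting $\epsilon\to0$ gives the first assertion.
The second follows from (I1) and (I3).
\end{proof}

\begin{prop}\label{prop--upper}
There is a constant $C$ with the following properties.
\begin{enumerate}[(1)]
\item For every integer $n\geq0$ there is a divisor $F_{n}$ as in Lemma \ref{lem--nef} such that
$$F_{n}\leq C\bigl(2^{-n}\Gamma+(n+1)M\bigr)\qquad\text{and}\qquad F_{n}\leq C(\Gamma+M).$$
\item If $\mu_{o}(D)=0$, then there is a divisor $F$ as in Lemma \ref{lem--nef} such that $F\leq CM$.
\end{enumerate}
\end{prop}

\begin{proof}
On a model $W$ dominating $Y$, write $\cO_{X}(-D)\cO_{W}=\cO_{W}(-D_{Y}-F_{*})$.
Then $L-F_{*}$ is globally generated.
Since $X\setminus\Sigma$ is regular, $F_{*}$ is supported over $\Sigma$, and so $F_{*}\leq C(\Gamma+M)$.
If $\Gamma=0$, then $F_{*}$ proves both assertions.
We therefore assume $\Gamma\neq0$.

We prove (1).
We may replace $Y$ by a higher adapted resolution which is isomorphic to it over $X\setminus\{o\}$, and $L$ by its pullback, because the new $\Gamma$ is at most the pullback of the old one.
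By Lemma \ref{lem--extension}, we may thus assume that for each $i$ there is a vertical $\Q$-divisor $V_{i}$ on $Y$ such that $L-V_{i}$ has degree zero on all curves over $o$ in $\Gamma_{i}$.
After replacing $Z$ by a multiple, $Z-\Gamma_{i}$ is effective and $-(Z-\Gamma_{i})$ is ample for every $i$.

For a valuation $v$ with $v(M)=1$, put $\gamma:=\max_{i}v(\Gamma_{i})$.
There is an integer $e\geq1$, independent of $v$, such that
\begin{equation}\label{eq--constants}
|v(V_{i})|\leq e,\qquad v(Z)\leq e(\gamma+1),\qquad v(F_{*})\leq e(\gamma+1).
\end{equation}
Fix an integer $k>2e(e+1)$, and define
$$F_{ij}:=V_{i}+2^{-j}(Z-\Gamma_{i})+(j+1)kM,\qquad F_{n}:=\min\{F_{*},\,F_{ij}\mid\text{all }i,\ 0\leq j\leq n\}.$$
The required inequalities follow from $F_{n}\leq F_{in}$ and $F_{n}\leq F_{*}$.

It remains to show that $L-F_{n}$ is nef.
Let $\ell$ be a curve over $o$ on a model carrying all these divisors.
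Take a valuation $v$ with center $\ell$ and $v(M)=1$.
If $v(F_{n})=v(F_{*})$, then $(L-F_{n})\cdot\ell\geq0$ by Lemma \ref{lem--min}.
Otherwise $v(F_{n})=v(F_{ij})$ for some $i$ and $j$.

We claim that $v(\Gamma_{i})>0$.
Suppose that $v(\Gamma_{i})=0$, and choose $i'$ with $v(\Gamma_{i'})=\gamma$.
The inequality $v(F_{i'j})\geq v(F_{ij})$ gives $2^{-j}\gamma\leq2e$.
If $j\geq1$, then (\ref{eq--constants}) gives
$$v(F_{i,j-1})-v(F_{ij})=2^{-j}v(Z)-k\leq e(2e+1)-k<0.$$
If $j=0$, then
$$v(F_{*})\leq e(2e+1)<k-e\leq v(F_{i0}).$$
Both contradict the minimality of $v(F_{ij})$, and the claim follows.

By the claim, the image of $\ell$ in $Y$ lies in $\Gamma_{i}$, so $(L-V_{i})\cdot\ell=0$.
As $-(Z-\Gamma_{i})$ and $-M$ are nef, Lemma \ref{lem--min} yields $(L-F_{n})\cdot\ell\geq(L-F_{ij})\cdot\ell\geq0$.

We prove (2).
By Lemma \ref{lem--extension}, we may assume that one vertical $\Q$-divisor $V$ serves as $V_{i}$ for all $i$.
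With $e$ as in (\ref{eq--constants}), put $F:=\min\{F_{*},V+3eM\}$.
Then $F\leq4eM$.
Take $\ell$ and $v$ as before.
If $v(F)\neq v(F_{*})$, then $v(F_{*})>2e$, and so $\gamma>0$.
In that case $\ell$ maps into $\Gamma$, and $(L-V-3eM)\cdot\ell\geq0$.
Hence $L-F$ is nef by Lemma \ref{lem--min}.
\end{proof}

\subsection{Lower bounds}

We show that a loop on which $\mu$ has nonzero sum forces logarithmic growth.

Let $c$ be a fiber component of $\Gamma_{i}$.
For a real number $s\geq0$, let $v_{c,s}$ be the monomial valuation at the generic point of $c$ with
$$v_{c,s}(\Gamma_{i})=s\qquad\text{and}\qquad v_{c,s}(E_{c})=1/b_{c}.$$
Then $v_{c,s}(\fm)=1$, and $v_{c,s}$ is divisorial when $s$ is rational.
For an effective $\Q$-divisor $G$ on $Y$, the function $s\mapsto v_{c,s}(G)$ is nonnegative, nondecreasing, concave, and piecewise linear with rational break points.
Moreover,
\begin{equation}\label{eq--asymptote}
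v_{c,s}(G)\leq s\cdot{\rm coeff}_{\Gamma_{i}}G+C_{G},
\end{equation}
where $C_{G}$ does not depend on $s$.

\begin{prop}\label{prop--lower}
Let $\Delta'$ be a connected component of $\Delta$ on which $\mu_{o}(D)$ is nonzero, and let $\xi$ be the point below it.
Then there is $\kappa>0$ such that
$$\sum_{c\subset\Theta}\sigma(v_{c,s})\geq\kappa\log s$$
for every vertex $\Theta$ of $\Delta'$ and every sufficiently large rational number $s$.
Furthermore, $D$ is not $\Q$-Cartier at $\xi$.
\end{prop}

\begin{proof}
Take $0\neq u\in\cO_{X}(-mD)$, and put $G:=\frac{1}{m}\dv_{Y}(u)-D_{Y}$.
Then $G\sim_{\Q}L$, and $G\geq0$ by (\ref{eq--effective}).
For an irrational number $s>1$, we put
$$y_{c}:=v_{c,s}(G),\qquad\alpha_{c}:=\frac{dy_{c}}{ds},\qquad\psi_{c}:=y_{c}-\lambda_{c}.$$
For a fiber $\Theta$, we put $y_{\Theta}:=\sum_{c\subset\Theta}y_{c}$ and $\alpha_{\Theta}:=\sum_{c\subset\Theta}\alpha_{c}$.
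All constants below are independent of $m$, $u$, and $s$.

\begin{stepA}
We first extract a section of a line bundle on each fiber component $c\subset\Gamma_{i}$.

In this step we may assume that $G$ is integral, since the resulting relations are homogeneous in $G$.
At a point $p\in c$, choose formal coordinates $z_{1},z_{2},z_{3}$ such that $\Gamma_{i}=\{z_{1}=0\}$ and $E_{c}=\{z_{2}=0\}$.
If a third component of ${\rm Ex}(f)$ passes through $p$, we take it to be $\{z_{3}=0\}$.
Write a local equation of $G$ as $\sum g_{\alpha\beta}(z_{3})z_{1}^{\alpha}z_{2}^{\beta}$.
Since $s$ is irrational, the minimum $y_{c}$ of $\alpha s+\beta/b_{c}$ over the nonzero terms is attained at a unique pair $(\alpha_{c},\beta_{c})$, which does not depend on $p$.

The graded piece of $\cO_{Y}$ of $v_{c,s}$-value $y_{c}$ is $\cO_{c}(-\alpha_{c}\Gamma_{i}-\beta_{c}E_{c})$.
So the coefficients $g_{\alpha_{c}\beta_{c}}$ define a nonzero section of $\cO_{c}(G-\alpha_{c}\Gamma_{i}-\beta_{c}E_{c})$.
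Let $\gamma_{c,p}\geq0$ be its order at $p$.
Then
\begin{equation}\label{eq--degree}
\sum_{p\in c}\gamma_{c,p}=(G-\alpha_{c}\Gamma_{i}-\beta_{c}E_{c})\cdot c,\qquad\beta_{c}=b_{c}(y_{c}-\alpha_{c}s).
\end{equation}

The monomial $z_{1}^{\alpha_{c}}z_{2}^{\beta_{c}}z_{3}^{\gamma_{c,p}}$ occurs in the local equation at $p$.
If another component $c'$ of the same fiber passes through $p$, then $v_{c',s}$ has weights $(s,0,1/b_{c'})$, and therefore
\begin{equation}\label{eq--vertical}
b_{c'}(y_{c'}-\alpha_{c}s)\leq\gamma_{c,p}.
\end{equation}
If $p\colon c\to c'$ is an edge of $\Delta$, then $v_{c',s}$ has weights $(0,1/b_{c},s)$, and therefore
\begin{equation}\label{eq--edge}
y_{c'}\leq y_{c}+\gamma_{c,p}s.
\end{equation}
\end{stepA}

\begin{stepA}
We prove the following two estimates for every fiber $\Theta$:
\begin{align}
|\psi_{c}-\psi_{c'}|&\leq C\alpha_{\Theta}&&\text{for all }c,c'\subset\Theta,\label{eq--oscillation}\\
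y_{c'}&\leq y_{c}+Cs\,\alpha_{\Theta}&&\text{for all edges }c\to c'\text{ with }c\subset\Theta.\label{eq--crossing}
\end{align}

Let $\Theta\subset\Gamma_{i}$ and $c\subset\Theta$.
Since $E_{c}\cap\Gamma_{i}$ is regular, $E_{c}\cdot c$ is the self-intersection number of $c$ on $\Gamma_{i}$.
Using $(\sum_{c'\subset\Theta}b_{c'}c')\cdot c=0$ and (\ref{eq--vertical}), we get
$$\Bigl(\sum_{c'\subset\Theta}b_{c'}y_{c'}c'\Bigr)\cdot c=\Bigl(\sum_{c'\subset\Theta}b_{c'}(y_{c'}-\alpha_{c}s)c'\Bigr)\cdot c\leq\beta_{c}E_{c}\cdot c+\sum_{p\in c\cap{\rm Sing}\,\Theta}\gamma_{c,p}.$$
Put $\Psi:=\sum_{c'\subset\Theta}b_{c'}\psi_{c'}c'$.
No edge of $\Delta$ is a singular point of $\Theta$, and $G\cdot c=U_{i}\cdot c$ by (\ref{eq--lambda}).
So (\ref{eq--degree}) gives
$$\Psi\cdot c+\sum_{\text{edges }p\in c}\gamma_{c,p}\leq-\alpha_{c}\,\Gamma_{i}\cdot c\leq C\alpha_{\Theta}.$$

We multiply this by $b_{c}$ and sum over $c\subset\Theta$.
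Since $\sum_{c}b_{c}\Psi\cdot c=0$, we obtain $\gamma_{c,p}\leq C\alpha_{\Theta}$ for every edge $p\in c$.
Now (\ref{eq--crossing}) follows from (\ref{eq--edge}).
The numbers $\Psi\cdot c$ are at most $C\alpha_{\Theta}$ and have weighted sum zero, so $|\Psi\cdot c|\leq C\alpha_{\Theta}$.
The kernel of the linear map $(\psi_{c})_{c}\mapsto(\Psi\cdot c)_{c}$ consists of the constant vectors, and this gives (\ref{eq--oscillation}).
\end{stepA}

\begin{stepA}
We sum these estimates around a loop.

By assumption, $\Delta'$ contains a closed walk along which the sum $\rho$ of the values $\mu(p)$ is positive.
Let $\Theta_{1},\dots,\Theta_{r}$ be its vertices.
By (\ref{eq--crossing}), an edge $p\colon c\to c'$ leaving $\Theta_{j}$ satisfies
$$\psi_{c'}-\psi_{c}\leq-\mu(p)+Cs\,\alpha_{\Theta_{j}}.$$
Inside each $\Theta_{j}$ we use (\ref{eq--oscillation}).
The total change of $\psi$ along the walk is zero, so $\rho\leq Cs\sum_{j}\alpha_{\Theta_{j}}$.
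In other words,
$$\frac{d}{ds}\sum_{j}y_{\Theta_{j}}\geq\frac{\rho}{Cs}.$$
Integrating from $1$ to $s$, we obtain
\begin{equation}\label{eq--loop}
\sum_{j}y_{\Theta_{j}}\geq\frac{\rho}{C}\log s.
\end{equation}
\end{stepA}

\begin{stepA}
We pass from the loop to all vertices of $\Delta'$, and we finish the proof.

Concavity and nonnegativity give $s\,\alpha_{\Theta}\leq y_{\Theta}$.
Let $c\to c'$ be an edge from $\Theta$ to $\Theta'$.
Then $y_{c'}\leq Cy_{\Theta}$ by (\ref{eq--crossing}).
By (\ref{eq--oscillation}) on $\Theta'$, we also have
$$y_{\Theta'}\leq C\Bigl(y_{c'}+1+\frac{y_{\Theta'}}{s}\Bigr).$$
Hence $y_{\Theta'}\leq C(y_{\Theta}+1)$ for all large $s$.
Since $\Delta'$ is connected, (\ref{eq--loop}) gives $\kappa>0$ and $s_{0}$ such that
\begin{equation}\label{eq--allvertices}
y_{\Theta}\geq\kappa\log s
\end{equation}
for every vertex $\Theta$ of $\Delta'$ and every irrational $s\geq s_{0}$.
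By continuity, it holds for all $s\geq s_{0}$.

Fix $m$ and a rational number $s\geq s_{0}$.
A general linear combination $u$ of generators of $\cO_{X}(-mD)$ satisfies $v_{c,s}(u)=v_{c,s}(\cO_{X}(-mD))$ for all $c\subset\Theta$.
Applying (\ref{eq--allvertices}) to this $u$ and letting $m\to\infty$, we get the first assertion.

Suppose that $mD$ is Cartier at $\xi$, and let $u$ generate $\cO_{X}(-mD)$ at $\xi$.
Over $\Spec R_{\xi}$, the divisor $G$ is then exceptional and numerically trivial, hence zero.
By (\ref{eq--asymptote}), $y_{\Theta}$ is bounded in $s$, which contradicts (\ref{eq--allvertices}).
\end{stepA}
This proves the proposition.
\end{proof}

\begin{thm}\label{thm--dichotomy}
The vanishing of $\mu_{o}(D)$ does not depend on the adapted resolution.
Let $\fs$ be the ideal of ${\rm Sing}\,X\cup\{o\}$, and let $v$ run over the valuations with $v(\fm)=1$.
\begin{enumerate}[(1)]
\item There is $C>0$ such that $\delta_{D}(v)\leq C\log(1+v(\fs))$ for all $v$.
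\item If $\mu_{o}(D)=0$, then $\delta_{D}(v)$ is bounded.
\item If $\mu_{o}(D)\neq0$, then there are $\kappa>0$ and a sequence $v_{n}$ such that $v_{n}(\fs)\to\infty$ and $\delta_{D}(v_{n})\geq\kappa\log v_{n}(\fs)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma^{-}\geq0$ be the function $\sigma$ attached to $-D$.
The divisor $D_{Y}+(-D)_{Y}$ is vertical.
Hence $\mu_{o}(-D)=-\mu_{o}(D)$, and $\delta_{D}(v)-\sigma(v)-\sigma^{-}(v)$ is bounded.
If $\mu_{o}(D)=0$ on $Y$, then $\delta_{D}$ is bounded by Lemma \ref{lem--nef} and Proposition \ref{prop--upper} (2).
If $\mu_{o}(D)\neq0$ on $Y$, then $\delta_{D}$ is unbounded by Proposition \ref{prop--lower}.
This proves (2) and the independence of $Y$.

Now choose $Y$ with $\Sigma={\rm Sing}\,X\cup\{o\}$.
Then $v(\Gamma)\leq Cv(\fs)$ and $v(\fs)\geq1$.
We get (1) from Proposition \ref{prop--upper} (1), applied to $D$ and $-D$ with $n=\lceil\log_{2}v(\fs)\rceil$.
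We get (3) from Proposition \ref{prop--lower}, because $s\leq v_{c,s}(\fs)\leq Cs$ for $s\geq1$.
\end{proof}

\section{Jumping numbers on threefolds}\label{sec5}

In this section we apply the preceding estimates to the canonical divisor.

\subsection{Auxiliary results}\label{subsec--aux}

We begin with the local statements.

Let $X=\Spec R$ be as in Section \ref{sec3}, let $D=K_{X}$, and let $\fa\subset R$ be a nonzero ideal.
Choose an adapted resolution $Y$ such that $\fa\cO_{Y}=\cO_{Y}(-A)$ and ${\rm Ex}(f)\cup\Supp A$ is snc.
The divisor $K_{Y}-D_{Y}$ is exceptional.
We put
$$J_{t}:=\cJ(\fa^{t}),\qquad I_{t}:=\cI(D_{Y}+tA)=f_{*}\cO_{Y}(\lceil K_{Y}-D_{Y}-tA\rceil).$$
Since $\sigma\geq0$, (\ref{eq--necessary}) shows that $J_{t}\subset I_{t}$.
Let $\Lambda$ be the set of $t>0$ such that $K_{Y}-D_{Y}-tA$ has an integral coefficient along some component of $A$.
It is a discrete set of rational numbers.

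\begin{prop}\label{prop--local-upper}
Let $0\leq\tau_{0}<\tau$ satisfy $(\tau_{0},\tau)\cap\Lambda=\emptyset$, and put $I:=I_{\tau_{0}}$.
Then there is $C>0$ such that, for all $t\in[\tau_{0},\tau)$, we have $I_{t}=I$ and
$$\length(I/J_{t})\leq C\log\Bigl(2+\frac{1}{\tau-t}\Bigr).$$
If $\mu_{o}(K_{X})=0$, then $\length(I/J_{t})$ is bounded on $[\tau_{0},\tau)$.
\end{prop}

\begin{proof}
By (\ref{eq--snc}), there is $\epsilon_{0}>0$ such that
$$\cI(D_{Y}+tA+\epsilon\Gamma)=I\qquad\text{if }\tau_{0}\leq t<\tau\text{ and }0\leq\epsilon<\min\{\epsilon_{0},\tau-t\}.$$
Here $\epsilon_{0}$ takes care of those $\Gamma_{i}$ which are not components of $A$.
By Proposition \ref{prop--upper} (1), we can choose $n$ so that $F_{n}\leq\epsilon\Gamma+NM$, where $\epsilon$ is as above and $N$ is a positive integer with $N\leq C\log(2+\frac{1}{\tau-t})$.
By (I1), (I2), and Lemma \ref{lem--nef}, we have
$$\fm^{N}I\subset\cI(D_{Y}+tA+\epsilon\Gamma+NM)\subset\cI(D_{Y}+F_{n}+tA)\subset J_{t}.$$

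Let $\mathfrak{c}$ be the ideal of $\Sigma$.
The second inequality of Proposition \ref{prop--upper} (1) gives an integer $q$, independent of $n$, such that $v(F_{n})\leq q\,v(\mathfrak{c})$ for all $v$.
In the same way, we get $\mathfrak{c}^{q}I\subset J_{t}$.
So $I/J_{t}$ is a quotient of $I/(\fm^{N}+\mathfrak{c}^{q})I$.
The latter has length at most $CN$, because the fixed module $I/\mathfrak{c}^{q}I$ has dimension at most one.

If $\mu_{o}(K_{X})=0$, then Proposition \ref{prop--upper} (2) gives $\fm^{N}I\subset J_{t}$ with $N$ independent of $t$.
\end{proof}

\begin{prop}\label{prop--local-lower}
Suppose that $\mu_{o}(K_{X})\neq0$.
Suppose also that the zero locus of $\fa$ has dimension at most one and contains every point at which $K_{X}$ is not $\Q$-Cartier.
Then there are $\tau\in\Lambda$ and $\kappa>0$ with the following property.
For each $\tau_{0}<\tau$ close to $\tau$, we have
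$$\length(J_{\tau_{0}}/J_{t})\geq\kappa\log\frac{1}{\tau-t}$$
when $t<\tau$ is sufficiently close to $\tau$.
In particular, $\tau$ is an accumulation point of the jumping numbers of $\fa$.
\end{prop}

\begin{proof}
Take $\Delta'$ and $\xi$ as in Proposition \ref{prop--lower}.
Since $K_{X}$ is not $\Q$-Cartier at $\xi$, the ideal $\fa R_{\xi}$ is primary to the maximal ideal of $R_{\xi}$.
Over $\Spec R_{\xi}$, the components of $A$ are therefore exactly the $\Gamma_{i}$ over $\xi$.
The nonzero ideals $I_{t}R_{\xi}$ have zero intersection, so they jump at some $\tau\in\Lambda$.

Choose $\tau_{0}<\tau$ with $(\tau_{0},\tau)\cap\Lambda=\emptyset$.
By Proposition \ref{prop--local-upper}, we have $J_{\tau_{0}}R_{\xi}=I_{\tau_{0}}R_{\xi}$.
So there is $g\in J_{\tau_{0}}$ which does not belong to $I_{\tau}R_{\xi}$.
Let $k_{i}$ and $a_{i}$ be the coefficients of $\Gamma_{i}$ in $K_{Y}-D_{Y}$ and $A$, respectively.
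Since $g\in I_{t}$ for all $t<\tau$, some $\Gamma_{i}$ over $\xi$ satisfies
\begin{equation}\label{eq--computes}
\ord_{\Gamma_{i}}(g)+k_{i}+1=\tau a_{i}.
\end{equation}
By Lemma \ref{lem--graph}, a fiber $\Theta$ of $\Gamma_{i}$ is a vertex of $\Delta'$.

Fix $h\in\fm$ which does not vanish at $\xi$.
For $t\in[\tau_{0},\tau)$, put $N:=\length(J_{\tau_{0}}/J_{t})$.
Then $N$ is finite and $h^{N}g\in J_{t}$.
Let $c\subset\Theta$, let $s$ be a positive integer, and put $v:=v_{c,s}$.
Since $a(v)=s+1/b_{c}+v(K_{Y})$, (\ref{eq--necessary}) gives
$$\sigma(v)<N\,v(h)+v(g)+s+\frac{1}{b_{c}}+v(K_{Y}-D_{Y}-tA).$$
By (\ref{eq--asymptote}), we have $v(h)\leq C_{h}$ and $v(g)\leq s\ord_{\Gamma_{i}}(g)+C$.
By the snc condition, we have $v(K_{Y}-D_{Y}-tA)\leq(k_{i}-ta_{i})s+C$.
Together with (\ref{eq--computes}), these give
$$\sigma(v_{c,s})\leq C_{h}N+(\tau-t)a_{i}s+C.$$

We take $s=\lceil\frac{1}{\tau-t}\rceil$ and sum over $c\subset\Theta$.
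Proposition \ref{prop--lower} then gives the required lower bound for $N$.
Thus the lengths are finite and tend to infinity as $t\to\tau$.
So $J_{t}$ is not constant on any interval $(\tau-\epsilon,\tau)$, and the last assertion follows.
\end{proof}

\subsection{Proof of main results}

We now return to varieties, and we deduce the theorems of the introduction.

\begin{thm}\label{thm--criterion}
Let $X$ be a normal threefold.
Let $\fa_{0}$ be an ideal sheaf whose zero locus has dimension at most one and contains every point at which $K_{X}$ is not $\Q$-Cartier.
Then the following are equivalent.
\begin{enumerate}[(1)]
\item The jumping numbers of every nonzero ideal sheaf on $X$ are discrete.
\item The jumping numbers of $\fa_{0}$ are discrete.
\item $\mu_{o}(K_{X})=0$ for every closed point $o\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop--local-lower}.

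Assume (3), and let $\fa$ be a nonzero ideal sheaf.
Let $U$ be as in Theorem \ref{thm--generic}, so that $X\setminus U$ is finite.
Every jumping number of $\fa$ is a jumping number of $\fa|_{U}$ or of $\fa\cO_{X,o}$ for some $o\in X\setminus U$.
At such a point $o$, Proposition \ref{prop--local-upper} shows that $J_{t}$ takes only finitely many values on each interval $[\tau_{0},\tau)$ whose interior misses $\Lambda$.
Finitely many of these intervals cover any bounded subset of $\mathbb{R}_{\geq0}$.
Hence (1) holds.
\end{proof}

\begin{cor}\label{cor--tree}
Let $X$ be a normal quasi-projective threefold.
Suppose that every singular point of a general hyperplane section of $X$ has an snc resolution whose dual graph is a tree.
Then the jumping numbers of every nonzero ideal sheaf on $X$ are discrete.
\end{cor}

\begin{proof}
Each graph $\Delta_{\xi}$ is the dual graph of an snc resolution of a point, possibly smooth, of a general hyperplane section.
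Blowing up points does not change the first Betti number of such a graph, so $\Delta_{\xi}$ is a tree.
By Lemma \ref{lem--graph}, condition (3) of Theorem \ref{thm--criterion} holds.
\end{proof}

\begin{thm}\label{thm--rate}
Let $\fa$ be a nonzero ideal sheaf on a normal threefold $X$.
Then the accumulation points of the jumping numbers of $\fa$ form a discrete set of rational numbers.
For every $\tau>0$ there are $\tau_{0}<\tau$ and $C>0$ such that
$$\length\bigl(\cJ(\fa^{\tau_{0}})/\cJ(\fa^{t})\bigr)\leq C\log\frac{1}{\tau-t}\qquad(\tau_{0}\leq t<\tau).$$
If the conditions of Theorem \ref{thm--criterion} fail and $\fa=\fa_{0}$, then for some $\tau$ this length is also bounded below by a positive multiple of $\log\frac{1}{\tau-t}$ as $t\to\tau$.
\end{thm}

\begin{proof}
Let $U$ be as in Theorem \ref{thm--generic}.
For $o\in X\setminus U$, let $\Lambda_{o}$ be the set $\Lambda$ of Subsection \ref{subsec--aux}.
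The lengths in Proposition \ref{prop--local-upper} are finite, so the jumping numbers of $\fa\cO_{X,o}$ can accumulate only at elements of $\Lambda_{o}$.
This gives the first assertion.

Given $\tau$, choose $\tau_{0}\geq0$ with $0<\tau-\tau_{0}<\frac{1}{2}$ such that $(\tau_{0},\tau)$ contains no jumping number of $\fa|_{U}$ and no element of any $\Lambda_{o}$.
Then $\cJ(\fa^{\tau_{0}})/\cJ(\fa^{t})$ is supported on $X\setminus U$.
The upper bound follows by summing the bounds of Proposition \ref{prop--local-upper} over this finite set.
The lower bound is Proposition \ref{prop--local-lower}.
\end{proof}

\begin{thm}\label{thm--example}
Let $X\subset\mathbb{A}^{4}$ be the hypersurface
$$xyz=x^{4}+(y-wz)(y^{3}+z^{3}),$$
and let $\pi\colon X'\to X$ be its normalization in the field obtained by adjoining a square root of $x^{2}-(y-wz)^{2}$.
Then the jumping numbers of $(x,y,z)\cO_{X'}$ on the normal threefold $X'$ are not discrete.
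\end{thm}

\begin{proof}
Let $o$ be the origin, and let $\Sigma=\{x=y=z=0\}$ be the $w$-axis.

\begin{stepB}
We describe the singularities of $X$.

At a singular point, the derivatives in $w$ and $x$ give $z(y^{3}+z^{3})=0$ and $yz=4x^{3}$.
If $z=0$, then $x=0$, and the equation of $X$ gives $y=0$.
If $y^{3}+z^{3}=0$, then $x^{4}=xyz=4x^{4}$, so $x=yz=0$, and again $y=z=0$.
Thus ${\rm Sing}\,X=\Sigma$.
In particular, the hypersurface $X$ is irreducible and normal, and $K_{X}\sim0$.

We blow up $\Sigma$.
Over the generic point of $\Sigma$, the exceptional divisor is the triangle $\{xyz=0\}$ in $\mathbb{P}^{2}_{\C(w)}$.
The quartic form $q=x^{4}+(y-wz)(y^{3}+z^{3})$ takes the nonzero values $1$, $1$, and $-w$ at the three vertices.
In the chart $x=x'z$, $y=y'z$, the blow-up is given by $x'y'=z\,q(x',y',1)$, and the other two charts are similar.
So the blow-up is regular, with snc exceptional divisor, over the generic point of $\Sigma$.

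After further blow-ups over $o$, we get an adapted resolution $Y$ of $\Spec\cO_{X,o}$.
Let $\Gamma_{1}$, $\Gamma_{2}$, and $\Gamma_{3}$ correspond to the lines $x=0$, $y=0$, and $z=0$.
Each $\Gamma_{i}$ has one fiber, and each curve $N_{ij}:=\Gamma_{i}\cap\Gamma_{j}$ maps isomorphically onto $\Spec\cO_{\Sigma,o}$.
Hence $\Delta$ is a triangle.
\end{stepB}

\begin{stepB}
We show that $\delta_{P}$ is unbounded on the valuations with $v(\fm_{o})=1$, where $P:=\{x=y-wz=0\}$.

Put $Q:=\{x=y^{3}+z^{3}=0\}$ and $D:=3P-Q$.
Since $\dv(x)=P+Q$, we have $D\sim4P$.
Over the generic point of $\Sigma$, the strict transform of $D$ is disjoint from $\Gamma_{2}$ and $\Gamma_{3}$.
On the generic fiber of $\Gamma_{1}$, it cuts out the divisor of the rational function
$$\theta:=\frac{(y-wz)^{3}}{y^{3}+z^{3}}.$$
So $D_{Y}$ is the strict transform of $D$ plus a vertical divisor, and in (\ref{eq--lambda}) we may take
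$$U_{1}=-D_{Y}|_{\Gamma_{1}}+\dv(\theta),\qquad U_{2}=-D_{Y}|_{\Gamma_{2}},\qquad U_{3}=-D_{Y}|_{\Gamma_{3}}.$$

Let $c\subset\Gamma_{i}$ be the fiber component meeting $N_{ij}$.
The intersection is transversal, and $b_{c}=1$ because $M|_{N_{ij}}=\dv(w)$.
Hence $\lambda_{c}$ is the multiplicity of $U_{i}|_{N_{ij}}$ at the closed point.
The contributions of $D_{Y}$ cancel in each $\mu(p)$.
Since $\theta|_{N_{12}}=-w^{3}$ and $\theta|_{N_{13}}=1$, the sum of $\mu$ along the walk $\Gamma_{1}\to\Gamma_{2}\to\Gamma_{3}\to\Gamma_{1}$ is $-3$.
Thus $\mu_{o}(D)\neq0$, and $\delta_{P}=\frac{1}{4}\delta_{D}$ is unbounded by Theorem \ref{thm--dichotomy}.
\end{stepB}

\begin{stepB}
We transfer this to $K_{X'}$.

Put $u:=y-wz$.
On the hypersurface $\{x=\pm u\}\cong\mathbb{A}^{3}$, the equation of $X$ becomes
$$u\,(\pm yz-u^{3}-y^{3}-z^{3})=0.$$
With respect to $(y,z)$, the second factor has degree three and lowest part $\pm yz$.
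So it is not divisible by $u$.
It is also squarefree.
Indeed, a repeated factor must have constant lowest part, and then it has degree zero in $(y,z)$ because its cofactor has order two.

The divisors of $x-u$ and $x+u$ on $X$ have only the component $P$ in common.
Therefore $\dv(x^{2}-u^{2})=2P+B$, where $B$ is nonzero, reduced, and does not contain $P$.
So $\pi$ is a double cover with branch divisor $B$, and
$$2K_{X'}\sim\pi^{*}(2K_{X}+B)\sim-2\pi^{*}P.$$
In particular, $K_{X'}$ is $\Q$-Cartier outside the curve $\pi^{-1}(\Sigma)$, which is the zero locus of $(x,y,z)\cO_{X'}$.

Every valuation $v$ with $v(\fm_{o})=1$ extends to a valuation $v'$ centered at one of the finitely many points $o'$ over $o$, and $0<v'(\fm_{o'})\leq1$.
By Lemma \ref{lem--cover}, we have $\delta_{K_{X'}}(v')=\delta_{P}(v)$.
Hence $\delta_{K_{X'}}(v')/v'(\fm_{o'})$ is unbounded for some $o'$, and $\mu_{o'}(K_{X'})\neq0$ by Theorem \ref{thm--dichotomy}.
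\end{stepB}
The theorem now follows from Theorem \ref{thm--criterion}, applied to $\fa_{0}=(x,y,z)\cO_{X'}$.
\end{proof}

\end{document}
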